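\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bbR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\title{Unimodality of Widom factors for Jacobi weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, for all $a,b\geq0$, the monotonicity behavior of the Widom factors of the Chebyshev polynomials for the weight $(1-x)^a(1+x)^b$. Apart from four constant sequences, they either increase throughout or rise to a single peak, possibly at the first term, and then decrease. The sign of the $1/n$ term in their asymptotics decides which. We use this to settle a two-part conjecture of Christiansen and Rubin. Its first part is true. Its second part fails with the proposed constant $1.184$ and holds with $1.2$.
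\end{abstract}

\maketitle

\section{Introduction}

Let $a,b\geq 0$. Among the monic polynomials of degree $n$ there is exactly one, the weighted Chebyshev polynomial $T_n$, whose product with the Jacobi weight $(1-x)^a(1+x)^b$ has least maximum modulus on $[-1,1]$. A theorem of Bernstein \cite{bernstein31} from 1931 shows that the Widom factors
\[
\cW_n=\cW_n(a,b):=2^n\max_{x\in[-1,1]}(1-x)^a(1+x)^b|T_n(x)|
\]
converge to $2^{1-a-b}$. We are concerned with the manner of this convergence. All statements about monotonicity refer to the sequence $\cW_1,\cW_2,\dotsc$ of positive degrees.

The question was taken up by Christiansen and Rubin, who write $\rho_\alpha,\rho_\beta$ for our $a,b$.

\begin{theorem}[{Christiansen and Rubin \cite[Theorem 1.4]{cr24}}]\label{thm:cr}
If $a,b\in\{0,1/2\}$, then $\cW_n$ is constant. If $a,b\in[0,1/2]$, then $\sup_n\cW_n=2^{1-a-b}$. If $a,b\in\{0\}\cup[1/2,\infty)$, then $\cW_n$ is non-increasing.
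\end{theorem}

The last assertion builds on work of Lachance, Saff and Varga \cite{lsv79} and of Bergman and Rubin \cite{br24}. Theorem \ref{thm:cr} leaves open whether the sequence is monotone in the square $[0,1/2]^2$, and it does not apply when $0<b<1/2<a$ or $0<a<1/2<b$. Put
\begin{equation}\label{eq:R}
R(a,b):=8\Big(a-\frac14\Big)^2+8\Big(b-\frac14\Big)^2=1+4a(2a-1)+4b(2b-1).
\end{equation}
Computations of the first ten Widom factors on a grid of parameters led to the following prediction.

\begin{conjecture}[{\cite[Conjecture 5.2]{cr24}}]\label{conj}
The sequence $\cW_n(a,b)$ increases if $R(a,b)<1$, and it decreases if $R(a,b)>1.184$.
\end{conjecture}

Our main result covers the whole parameter range.

\begin{theorem}\label{thm:main}
There is a function $c:[0,\infty)\to\bbR$ such that, for all $a,b\geq0$,
\begin{equation}\label{eq:asymp}
\cW_n(a,b)=2^{1-a-b}\Big(1+\frac{c(a)+c(b)}{n}+o\Big(\frac1n\Big)\Big)
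\end{equation}
as $n\to\infty$. Unless $a,b\in\{0,1/2\}$, the following holds.
\begin{enumerate}
\item If $c(a)+c(b)\leq0$, then $\cW_n$ is strictly increasing.
\item If $c(a)+c(b)>0$, then there is an integer $m\geq1$ such that
\[
\cW_1<\dots<\cW_m\geq\cW_{m+1}>\cW_{m+2}>\cdots.
\]
In particular, the sequence is strictly decreasing if and only if $\cW_2<\cW_1$.
\end{enumerate}
\end{theorem}

Thus $\sup_n\cW_n=2^{1-a-b}$ holds exactly when $c(a)+c(b)\leq 0$, and $\inf_n\cW_n=\min\{\cW_1,2^{1-a-b}\}$ for all parameters.

The function $c$ is defined in \eqref{eq:c} by a boundary value problem. It vanishes at $0$ and $1/2$, is negative between these points, and is positive beyond $1/2$. On $(0,1)$ it is close to the elementary function
\begin{equation}\label{eq:psi}
\psi(a):=\big(a+\tfrac12\big)\Big[\big(2a-\tfrac12\big)\log2+a\log a-\big(a+\tfrac12\big)\log\big(a+\tfrac12\big)\Big],
\end{equation}
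see Lemma \ref{lem:c}. The approximation is accurate enough for our second result, which decides Conjecture \ref{conj}.

\begin{theorem}\label{thm:circles}
Let $a,b\geq0$ and $(a,b)\notin\{0,1/2\}^2$.
\begin{enumerate}
\item If $R(a,b)\leq1$, then $\cW_n$ is strictly increasing.
\item If $R(a,b)\geq1.2$, then $\cW_n$ is strictly decreasing.
\item If $(a,b)=(0.608,0.109)$, then $R(a,b)=1.18436$ and $\cW_1<\cW_2$.
\end{enumerate}
\end{theorem}

The constant in (1) is sharp, as the parameters $a=b>1/2$ show. The best constant in (2) lies between $1.18436$ and $1.2$. We do not compute it, but by Theorem \ref{thm:main} it depends on the degrees one and two alone.

Bounds and leading order asymptotics for far more general weights and sets can be found in \cite{az24,csz25}, and lower bounds for the $L^2$ Widom factors of Jacobi weights in \cite{az19}. We know of no earlier progress on Conjecture \ref{conj}.

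The proof rests on the classical description of extremal polynomials by conformal maps, surveyed in \cite{ey11}. For Jacobi weights, Moale and Yuditskii \cite{my10} expressed $T_n$ through a map onto a strip with $n+1$ slits. We use instead a half-strip with curved sides. Such domains occur for other approximation problems in \cite{py06,npvy09}. In our setting the sides are explicit and do not depend on $n$, which only fixes the distance between them. The degree can therefore be treated as a real variable. We differentiate twice with respect to it, in the spirit of the domain variations of Hadamard and of Garabedian and Schiffer \cite{gs53}, and show that every critical point is a maximum. Sections \ref{sec:real} and \ref{sec:var} set this up. The proof of Theorem \ref{thm:main} is then split into three cases, and Theorem \ref{thm:circles} is proved in Section \ref{sec:circles}.

\section{Widom factors of non-integer degree}\label{sec:real}

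Let $a,b>0$, let $n\geq0$ be real, and write
\[
N=n+a+b,\qquad \delta=a-\tfrac12 .
\]
For $0<a<1$ define
\[
p_a(v)=\arctan(\tan\pi\delta\,\tanh v),\qquad K_a=\{z=u+iv:\ v>0,\ -p_a(v)<u\leq\pi/2\}.
\]
On the curve $u=-p_a(v)$ we have $\arg\sin z=\pi a$. Hence $F=\sin z$ maps the interior of $K_a$ conformally onto the sector $0<\arg F<\pi a$. Let $\lambda_a$ be the measure $dp_a(v)$, placed on this curve.

For $a\geq1$ we let $K_a$ be the surface obtained from $K_{1/2}$ by attaching the strip $\{t+is:t\in\bbR,\ 0\leq s<\pi\delta\}$, where the point $t=\log\sinh v$ is identified with $z=iv$. On this strip we put
\[
F=ie^{t+is},\qquad v=\arsinh e^t,\qquad d\lambda_a=v''(t)\,dt\,ds .
\]
Note that $v'(t)=\tanh v$ and that $v$ is $C^1$ across the seam.

In both cases $\log F$ is a conformal coordinate in which the side $\arg F=\pi a$ is straight, and $F^{1/(2a)}$ turns the corner $F=0$ into a right angle. We use these coordinates whenever we reflect. The measure $\lambda_a$ has constant sign and total mass $\pi\delta$, and its mass above height $v$ is $O(e^{-2v})$.

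Let $\Omega_n=\Omega_n(a,b)$ be the union of $K_a$, the half-strip $\{\pi/2\leq u\leq\pi/2+\pi n,\ v>0\}$, and the mirror image of $K_b$ under $u\mapsto\pi(n+1)-u$. Its boundary consists of the base $[0,\pi(n+1)]$, a left side and a right side. Let $\lambda$ be the sum of $\lambda_a$ and the mirror image of $\lambda_b$. Let $\theta$ be the conformal map of $\Omega_n$ onto $\{0<\Re\theta<\pi,\ \Im\theta>0\}$ which respects the base and the two sides, and put $y=\Im\theta$.

Denote the Dirichlet form by $D$, and write $D(\varphi)=D(\varphi,\varphi)$. Let $\cH$ be the Hilbert space of functions on $\Omega_n$ that vanish on the base and have $D(\varphi)<\infty$. The trace and Poincar\'e inequalities on $K_a$ and $K_b$, with the exponential decay of $\lambda$, give $|\int\varphi\,d\lambda|\leq CD(\varphi)^{1/2}$, where $C$ is independent of $n$. So there is a unique $\phi\in\cH$ with
\begin{equation}\label{eq:weak}
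D(\phi,\varphi)=\int\varphi\,d\lambda,\qquad\varphi\in\cH,
\end{equation}
and $D(\phi)\leq C^2$. By Green's formula, $D(v,\varphi)=-\int\varphi\,d\lambda$ if $\varphi\in\cH$ vanishes for large $v$. Therefore
\[
h:=v+\phi
\]
is harmonic, vanishes on the base, and has zero normal derivative on the sides.

\begin{lemma}\label{lem:rep}
As $v\to\infty$, the gradient of $\phi$ decays exponentially and $\phi$ tends to a constant $\ell(n)$. We have $h=Ny$ and
\begin{equation}\label{eq:X}
X(n):=N\ell(n)=\frac1\pi\int h\,d\lambda=\frac1\pi\int v\,d\lambda+\frac1\pi D(\phi).
\end{equation}
If $n$ is an integer, then $\cW_n(a,b)=2^{1-a-b}e^{\ell(n)}$.
\end{lemma}

\begin{proof}
For large $v$, the domain is an exponentially small smooth perturbation of a half-strip of width $\pi N$. Let $E(V)$ be the Dirichlet integral of $\phi$ over $v>V$. Green's formula and Poincar\'e's inequality on the cross-section give the usual estimate $E\leq-CE'+Ce^{-V}$. So $E$ decays exponentially, and by local estimates so does $\nabla\phi$.

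As a function of $\theta$, the function $h$ extends by reflection to a positive harmonic function in the upper half-plane that vanishes on $\bbR$. It is thus a multiple of $y$. Its flux through a cross-section is $\pi N$, so $h=Ny$. Computing $D(h,v)$ over $v<V$ by Green's formula in two ways gives
\[
\pi NV=\pi N(V+\ell)-\int h\,d\lambda+o(1).
\]
Together with \eqref{eq:weak}, this proves \eqref{eq:X}.

If $n$ is an integer, then $F=\sin z$ continues analytically to $\Omega_n$. Modulo $\pi$, its argument is $0$ on the base, $\pi a$ on the left side and $-\pi b$ on the right side. The same is true of $(2\sin\frac\theta2)^{2a}(2\cos\frac\theta2)^{2b}$, and the quotient of the two functions is bounded near the corners. By reflection,
\[
F=2^{a+b}(1-x)^a(1+x)^bP(x),\qquad x=\cos\theta,
\]
with $P$ real and entire. Since $|F|\sim e^v/2\sim e^{Ny-\ell}/2$ as $y\to\infty$, the function $P$ is a polynomial of degree $n$ with leading coefficient $\pm2^{n-1}e^{-\ell}$. On the base $|F|\leq1$, and $F$ takes the values $\pm1$ alternately at $n+1$ points. By the alternation theorem $P$ is a multiple of $T_n$, and the formula for $\cW_n$ follows.
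\end{proof}

Now remove the right side. Let $\phi^\infty$ solve \eqref{eq:weak} on $\Omega_\infty=K_a\cup\{u\geq\pi/2,\ v>0\}$, with $\lambda_a$ in place of $\lambda$, and let $h^\infty=v+\phi^\infty$. We define $c(0)=0$ and
\begin{equation}\label{eq:c}
c(a):=\frac1\pi\int h^\infty d\lambda_a=\frac1\pi\int v\,d\lambda_a+\frac1\pi D(\phi^\infty),\qquad a>0.
\end{equation}
Clearly $c(1/2)=0$, and $c(a)>0$ for $a>1/2$.

Since $D(\phi)$ is bounded, $\phi$ has weak subsequential limits as $n\to\infty$. Each of them satisfies the equation for $\phi^\infty$ against test functions that vanish near infinity. These are dense, by truncation and a logarithmic cut-off. Hence $\phi\to\phi^\infty$ weakly on $K_a$. Arguing in the same way on the right, we obtain from \eqref{eq:X} that
\begin{equation}\label{eq:Xlimit}
\lim_{n\to\infty}X(n)=c(a)+c(b).
\end{equation}
This proves \eqref{eq:asymp} for $a,b>0$.

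\section{Differentiation with respect to the degree}\label{sec:var}

The monotonicity of $\ell$ is governed by the sign of
\[
G:=-N^2\ell'=X-NX'.
\]
On the planar part of $\Omega_n$ consider the analytic function
\[
k:=\phi_v+i\phi_u=N\frac{d\theta}{dz}-1,
\]
which is real on the base. Complex integrals below are taken along a path from the base to $v=\infty$. Their integrands are real on the base and decay exponentially, so their imaginary parts do not depend on the path. For instance, $\ell=\Im\int k\,dz$.

\begin{lemma}\label{lem:first}
For all $a,b>0$, the function $X$ is smooth on $[0,\infty)$ and $X'=-\Im\int k^2\,dz$.
\end{lemma}

\begin{proof}
Fix a narrow vertical half-strip $S$ of width $\omega$ around $u=\pi/2$. We obtain $\Omega_{n+\tau}$ from $\Omega_n$ by stretching $S$ by the factor $\kappa=1+\pi\tau/\omega$ and translating everything to its right. When we pull back to $\Omega_n$, only the Dirichlet integral over $S$ changes. It becomes $\iint_S(\kappa^{-1}\varphi_u^2+\kappa\varphi_v^2)$. Hence the pulled back solution of \eqref{eq:weak} is a real-analytic $\cH$-valued function of $\tau$. Differentiating $D(\phi)=\max_\varphi\{2\int\varphi\,d\lambda-D(\varphi)\}$ gives
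\begin{equation}\label{eq:strip}
X'=\frac1\omega\iint_S(\phi_u^2-\phi_v^2)\,du\,dv=-\Im\int k^2\,dz,
\end{equation}
as claimed.
\end{proof}

For the rest of this section, let $0<a,b<1$. Put $g=|\nabla h|=|1+k|$. On the left and right sides, respectively, define the measures
\[
d\mu_a=\frac1\pi hg^2\,dp_a,\qquad d\mu_b=\frac1\pi hg^2\,dp_b .
\]
Both depend on $n$, $a$ and $b$. Their total masses $M_a$ and $M_b$ have the signs of $a-1/2$ and $b-1/2$. With $\sinc r=(\sin r)/r$, let
\[
\sigma_a(\xi)=\int\sinc(\xi h/N)\,d\mu_a,\qquad \sigma_b(\xi)=\int\sinc(\xi h/N)\,d\mu_b,
\]
so that $|\sigma_a|\leq|M_a|$ and $|\sigma_b|\leq|M_b|$. We also need two fixed measures on $(0,\infty)$,
\[
d\nu_1=4\pi^2\frac{\xi^3\cosh\pi\xi}{\sinh^3\pi\xi}\,d\xi,\qquad d\nu_2=4\pi^2\frac{\xi^3(1+\cosh^2\pi\xi)}{\sinh^3\pi\xi}\,d\xi .
\]
The integrals of $r/\sinh r$, $r^2/\sinh^2r$ and $r^2/\sinh r$ over $(0,\infty)$ are $\pi^2/4$, $\pi^2/6$ and $7\zeta(3)/2$. Integration by parts therefore gives
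\begin{equation}\label{eq:masses}
\int d\nu_1=1,\qquad\int d\nu_2=6,\qquad\int\xi\,d\nu_2=\frac{168\zeta(3)}{\pi^3}<6.52 .
\end{equation}

\begin{proposition}\label{prop:var}
If $0<a,b<1$ and $n\geq0$, then
\[
G=M_a+M_b,\qquad X''=\frac{Q}{N^4},\qquad G'=-\frac{Q}{N^3},
\]
where
\begin{equation}\label{eq:Q}
Q=\int(\sigma_a^2+\sigma_b^2)\,d\nu_1+\int\sigma_a\sigma_b\,d\nu_2 .
\end{equation}
Moreover, at a fixed height $v$ on either side,
\begin{equation}\label{eq:flow}
|\partial_n\log g|,\ |\partial_n\log h|\leq\frac{4M}{3N^3},\qquad M:=\max\{|M_a|,|M_b|\}.
\end{equation}
\end{proposition}

\begin{proof}
Regard $k$ as a function of $\theta$, extended by reflection to the strip $0<\Re\theta<\pi$. It decays exponentially, and at the corners $1+k$ is of order $|\theta|^{1-2a}$ and $|\pi-\theta|^{1-2b}$. Both exponents exceed $-1$, so $\Im k$ is the Poisson integral of its boundary values. Along the sides $(1+k)\,dz=i\,dh$. This gives $\Im k\,dh=-g^2dp_a$ on the left and $\Im k\,dh=g^2dp_b$ on the right. The sine transforms $\int_0^\infty\Im k\,\sin\xi y\,dy$ on the two sides are thus $-\pi\xi\sigma_a/N^2$ and $\pi\xi\sigma_b/N^2$, whence
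\begin{equation}\label{eq:k}
k=\frac2{N^2}\int_0^\infty\frac{\sigma_a\cosh\xi(\pi-\theta)+\sigma_b\cosh\xi\theta}{\sinh\pi\xi}\,\xi\,d\xi .
\end{equation}
By Lemma \ref{lem:first} and Fourier inversion at $\xi=0$,
\[
G=N(\ell-X')=N\Im\int k(1+k)\,dz=N^2\Im\int k\,d\theta=M_a+M_b .
\]

Let a dot denote $\partial_n$ at fixed $z$, and put $\eta=\dot k\,dz/d\theta$. This is the $\theta$-derivative of an analytic function with imaginary part $\dot h$. In the proof of Lemma \ref{lem:first}, the $\tau$-derivative of the pulled back solution equals $\dot h$ to the left of $S$ and $\dot h+\pi\Im k$ to the right of $S$. It belongs to $\cH$, and it has zero normal derivative on the sides because $\lambda$ does not vary. Hence $\eta$ is real on the base and on the left side, and $\eta+\pi\,dk/d\theta$ is real on the right side. These two functions are square integrable over the left and right halves of the strip, respectively.

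These properties determine $\eta$. Indeed, the difference of two such functions reflects to a $2\pi$-periodic entire function that is square integrable over a period strip, and so it vanishes. It follows that
\begin{equation}\label{eq:eta}
\eta=-\frac{2\pi}{N^2}\int_0^\infty\frac{\sigma_a+\sigma_b\cosh\pi\xi}{\sinh^2\pi\xi}\,\xi^2\cosh\xi\theta\,d\xi .
\end{equation}
To check the conditions on the right, note from \eqref{eq:k} that adding $\pi\,dk/d\theta$ to this expression interchanges $\sigma_a$ with $\sigma_b$ and replaces $\theta$ by $\pi-\theta$.

On the left side $\partial_n\log g=\eta/N$, and \eqref{eq:eta} gives $|\eta(iy)|\leq(\frac13|M_a|+|M_b|)/N^2$. Since $h$ is the integral of $g$ with respect to arc length along the side, \eqref{eq:flow} follows there. The right side is symmetric.

Finally, we differentiate \eqref{eq:strip}, written for a fixed half-strip to the left of $S$. This gives
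\[
X''=-2\Im\int k\eta\,d\theta=-2\int_0^\infty\eta(iy)\Re k(iy)\,dy .
\]
By \eqref{eq:k}, \eqref{eq:eta} and Parseval's formula,
\[
X''=\frac{4\pi^2}{N^4}\int_0^\infty\frac{(\sigma_a\cosh\pi\xi+\sigma_b)(\sigma_a+\sigma_b\cosh\pi\xi)}{\sinh^3\pi\xi}\,\xi^3\,d\xi=\frac Q{N^4}.
\]
Since $G'=-NX''$, the proof is complete.
\end{proof}

The estimate \eqref{eq:flow} allows us to compare $\mu_a$ with the measure $d\mu_a^\infty=\pi^{-1}h^\infty|\nabla h^\infty|^2dp_a$, which depends on $a$ alone.

\begin{lemma}\label{lem:distortion}
The measure $\mu_a^\infty$ has mass $c(a)$, and $M_a\to c(a)$ as $n\to\infty$. Let $\gamma=\max\{|c(a)|,|c(b)|\}$. If $2\gamma<N^2$ and $\Gamma=(1-2\gamma/N^2)^{-1}$, then on the left side
\[
h\leq\Gamma^{1/3}h^\infty,\qquad\Gamma^{-1}|\mu_a^\infty|\leq|\mu_a|\leq\Gamma|\mu_a^\infty| .
\]
The corresponding statements hold on the right side.
\end{lemma}

\begin{proof}
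By reflection, the weak convergence $\phi\to\phi^\infty$ implies pointwise convergence of $h$ and $g$ on the side. Likewise, the bound on $D(\phi)$ gives $hg^2\leq Cv^{3/(2a)-2}$ near the corner and $hg^2\leq Cv$ away from it, uniformly in $n$. By dominated convergence, $M_a$ tends to the mass of $\mu_a^\infty$. To identify this mass take $b=1/2$. Then $-N^2\ell'=M_a$ and $\ell\to0$, so $N\ell$ and $M_a$ have the same limit. By \eqref{eq:Xlimit}, this limit is $c(a)$.

For general $b$, integration of \eqref{eq:flow} gives the asserted bounds with $\Gamma_1=\exp\int_n^\infty4MN^{-3}dn$ in place of $\Gamma$. In particular $M\leq\gamma\Gamma_1$. Hence $(1/\Gamma_1)'\leq4\gamma/N^3$, and so $\Gamma_1\leq\Gamma$.
\end{proof}

Since $\mu_a^\infty$ has finite moments, Lemma \ref{lem:distortion} gives $\sigma_a(\xi)=c(a)+O((1+\xi^2)/N^2)$. Therefore
\begin{equation}\label{eq:Qlimit}
Q=c(a)^2+6c(a)c(b)+c(b)^2+O(N^{-2}).
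\end{equation}
Integrating twice, we obtain the following refinement of \eqref{eq:asymp} for $0<a,b<1$:
\[
\log\frac{\cW_n(a,b)}{2^{1-a-b}}=\frac{c(a)+c(b)}{N}+\frac{c(a)^2+6c(a)c(b)+c(b)^2}{6N^3}+O(N^{-5}).
\]

To estimate $c=c(a)$ for $a\neq1/2$, take $b=1/2$. Then $G=M_a\neq0$ and $0\leq Q\leq G^2$. So $G$ decreases to $c$. In particular,
\begin{equation}\label{eq:onesided}
c(a)\leq G<0\qquad\text{if }0<a<1/2\text{ and }b=1/2 .
\end{equation}
Moreover $(1/G)'\leq N^{-3}$, and hence $G\leq c/(1-c/(2N^2))$ as long as $c<2N^2$. Now $\cW_0$ is the maximum of the weight, and a direct computation gives $X(0)=\psi(a)$, with $\psi$ as in \eqref{eq:psi}. With $N_0=a+1/2$ we also have $X(0)=N_0\int_{N_0}^\infty GN^{-2}dN$. Thus
\begin{equation}\label{eq:cpsi}
c\leq\psi(a)\leq\int_0^1\frac{c\,ds}{1-cs^2/(2N_0^2)},
\end{equation}
where the second inequality requires $c<2N_0^2$. The next lemma follows from \eqref{eq:cpsi} by calculus, which we carry out in the appendix.

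\begin{lemma}\label{lem:c}
\begin{enumerate}
\item If $0<a<1$, then
\[
\psi(a)-\frac{\psi(a)^2}{5(a+1/2)^2}\leq c(a)\leq\psi(a)\leq a(2a-1)\log2 .
\]
\item If $0<d\leq0.15$ and $1/2+d\leq a<1$, then $c(a)\geq d\log2+1.09d^2$.
\item If $0<b<1/2$ and $B=b(1-2b)$, then
\[
|c(b)|\leq1.04\min\{0.59B+0.032,\ 0.5B+0.0406\}<1/9 .
\]
\end{enumerate}
\end{lemma}

\section{The case of $(a-1/2)(b-1/2)\geq0$ or $ab=0$}\label{sec:same}

We begin the proof of Theorem \ref{thm:main}, and assume from now on that $(a,b)\notin\{0,1/2\}^2$.

If $0<a,b\leq1/2$, then $c(a)+c(b)<0$ and $G=M_a+M_b<0$. So $\cW_n$ is strictly increasing.

If $a,b\geq1/2$, then $c(a)+c(b)>0$, and we only have to add strictness to Theorem \ref{thm:cr}. Let
\[
f_n(z)=(z-1)^{2a}(z+1)^{2b}(2z)^nT_n\big((z+z^{-1})/2\big).
\]
Consider the functions $(z-1)^{2a-1}(z+1)^{2b-1}q(z)$ with $q$ monic of degree $2n+1$. By \cite[Theorem 4.3]{cr24}, $f_n'/(2N)$ is the unique one of least maximum modulus on the unit circle, and this maximum is $2^{a+b-1}\cW_n$. If $\cW_{n+1}\geq\cW_n$, it follows that $f_{n+1}'/(N+1)=z^2f_n'/N$. For $0<t<\pi$ write $f_n(e^{it})=e^{i\pi a+iNt}F_n(t)$, where $F_n$ is real. Then
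\[
F_{n+1}-\frac{iF_{n+1}'}{N+1}=e^{it}\Big(F_n-\frac{iF_n'}{N}\Big).
\]
Comparing the derivative of the real part with the imaginary part gives $F_n''=-N^2F_n$. But $F_n$ vanishes to the orders $2a$ and $2b$ at $0$ and $\pi$. This forces $a=b=1/2$, which is excluded. So $\cW_n$ is strictly decreasing.

Finally, the substitution $x\mapsto2x^2-1$ gives $\cW_n(a,0)=2^a\cW_{2n}(a,a)$. Hence \eqref{eq:asymp} holds for $b=0$, and $\cW_n(a,0)$ is strictly increasing for $0<a<1/2$ and strictly decreasing for $a>1/2$. By symmetry, only the parameters $0<b<1/2<a$ remain.

\section{The case of $0<b<1/2<a<1$}\label{sec:mixed}

Here $M_a>0>M_b$, and $G$ can change sign. Let $n\geq1$, so that $N>1+a>3/2$. By Lemma \ref{lem:c} we have $c(a)\leq a\leq N^2/4$ and $|c(b)|<1/9$, so Lemma \ref{lem:distortion} applies. Since $\nu_2\geq2\nu_1$,
\[
Q=\int(\sigma_a+\sigma_b)^2d\nu_1+\int\sigma_a\sigma_b\,d(\nu_2-2\nu_1)\geq-4M_a|M_b|\geq-4\Gamma^2c(a)|c(b)| .
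\]
Integrating $G'=-Q/N^3$ from $n$ to $\infty$, we find that
\[
G\geq c(a)+c(b)-\frac{2c(a)|c(b)|}{N^2-2\gamma}.
\]
If $c(a)\geq|c(b)|$, the right-hand side equals $c(a)-\Gamma|c(b)|$. The function $s\mapsto s(N^2-2s)$ increases for $s\leq N^2/4$. Consequently,
\begin{equation}\label{eq:Glower}
\frac{G}{c(a)N^2}\geq\frac1{N^2}-\frac{|c(b)|}{\gamma_0(N^2-2\gamma_0)}\qquad\text{whenever }|c(b)|\leq\gamma_0\leq c(a).
\end{equation}

We also need to know that $\mu_a$ and $\mu_b$ are concentrated near the base. Define
\[
V(a)=\frac1{c(a)}\int(h^\infty)^2\,d\mu_a^\infty .
\]
The following bounds are proved in the appendix.

\begin{lemma}\label{lem:moments}
If $0<b<1/2$, then $V(b)\leq3.6$. If $0<\delta=a-1/2\leq0.15$, then $V(a)\leq2+8\delta$.
\end{lemma}

\begin{proposition}\label{prop:crossing}
If $0<b<1/2<a<1$, $n\geq1$ and $G(n)=0$, then $G'(n)>0$.
\end{proposition}

\begin{proof}
If $c(a)\geq1/8$, then \eqref{eq:Glower} with $\gamma_0=1/8$ gives $G>0$. Hence $\gamma<1/8$ and $\Gamma<9/8$. Since $0.15\log2+1.09\cdot0.15^2>1/8$, Lemma \ref{lem:c}(2) also shows that $\delta<0.15$.

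Let $Y^2$ be the sum of the second moments of $y=h/N$ with respect to the probability measures $\mu_a/M_a$ and $\mu_b/M_b$. By Lemmas \ref{lem:distortion} and \ref{lem:moments},
\[
Y^2\leq\Gamma^{8/3}\,\frac{V(a)+V(b)}{N^2}\leq\Big(\frac98\Big)^{8/3}\frac{5.6+8\delta}{(3/2+\delta)^2}\leq\frac52\Big(\frac98\Big)^{8/3}<1.86^2 .
\]
For all $r\geq0$ we have $\sinc r\geq1-r/\pi$. Hence, by the concavity of the square root,
\[
\sinc s\,\sinc t=\frac12\int_{-1}^1\sinc\sqrt{s^2+t^2+2st\tau}\;d\tau\geq1-\frac{\sqrt{s^2+t^2}}\pi .
\]
Integrating against the two probability measures and using concavity again, we get
\[
\frac{\sigma_a(\xi)\sigma_b(\xi)}{M_aM_b}\geq1-\frac{\xi Y}\pi .
\]
The hypothesis $G=0$ means that $M_b=-M_a$. So \eqref{eq:Q} and \eqref{eq:masses} yield
\[
\frac Q{M_a^2}\leq2-6+\frac{6.52\cdot1.86}\pi<0,
\]
and $G'=-Q/N^3>0$.
\end{proof}

It follows that $G$ has at most one zero in $[1,\infty)$, and that $G$ is negative before such a zero and positive after it. Recall that $G\to c(a)+c(b)$.

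Suppose that $c(a)+c(b)\leq0$. Then $G<0$ for large $n$. This is clear if the limit is negative. If the limit is zero, then $Q\to-4c(a)^2<0$ by \eqref{eq:Qlimit}, so $G$ eventually increases strictly to $0$. In either case $G<0$ on all of $[1,\infty)$, and $\cW_n$ is strictly increasing.

Suppose that $c(a)+c(b)>0$. Then there is a real $n_*\geq1$ such that $\ell$ increases strictly on $[1,n_*]$ and decreases strictly on $[n_*,\infty)$. Let $m$ be the least positive integer with $\cW_m\geq\cW_{m+1}$. Then $n_*<m+1$, which gives assertion (2) of Theorem \ref{thm:main}.

\section{The case of $0<b<1/2$ and $a\geq1$}\label{sec:large}

Now $\delta\geq1/2$. We show that $c(a)+c(b)>0$ and that $G>0$ for $n\geq1$. The first step is to prove
\begin{equation}\label{eq:Xlower}
X\geq D(\phi)/\pi\qquad\text{and}\qquad X\geq\delta^2/4 .
\end{equation}
We have $\int v\,d\lambda_a=\pi\delta\log2$, while
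\begin{equation}\label{eq:pseries}
p_b'(v)=-\frac{\sin2\pi b}{\cosh2v-\cos2\pi b}=-2\sum_{j=1}^\infty e^{-2jv}\sin2\pi jb .
\end{equation}
Therefore
\[
\frac1\pi\int v\,dp_b=-\sum_{j=1}^\infty\frac{\sin2\pi jb}{2\pi j^2}=\int_0^b\log(2\sin\pi t)\,dt\geq\int_0^{1/6}\log(6t)\,dt=-\frac16 .
\]
By \eqref{eq:X}, $X\geq\delta\log2-1/6+D(\phi)/\pi$. This gives the first inequality in \eqref{eq:Xlower}, and also the second if $\delta\leq2$. If $\delta>2$, let $\varphi=e^{-|t|/(2\delta)}\sin(s/(2\delta))$ on the attached strip and $\varphi=0$ elsewhere. Then $D(\varphi)=\pi/2$. Since $\int v''dt=1$ and $\int|t|v''dt=2\arsinh1-\log2<1.2$, we have $\int\varphi\,d\lambda\geq1.4\delta$. By \eqref{eq:weak}, $D(\phi)/\pi\geq2(1.4\delta/\pi)^2>\delta^2/4$. So \eqref{eq:Xlower} holds, and $c(a)+c(b)>0$ by \eqref{eq:Xlimit}.

The second step is an upper bound for $X'$. The planar part $u>0$ of $\Omega_n(a,b)$ is the domain $\Omega_n(1/2,b)$, whose associated quantities we mark with a tilde. Thus $\tilde N=N-\delta\geq3/2$, and $0\leq\tilde Q\leq\tilde G^2\leq1/81$ by \eqref{eq:onesided} and Lemma \ref{lem:c}(3). Lemma \ref{lem:first} gives
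\begin{equation}\label{eq:three}
X'=-\Im\int(k-\tilde k)^2dz-2\Im\int k\tilde k\,dz-\tilde X' .
\end{equation}
We take the first integral along the right side. There $(k-\tilde k)\,dz=i\,d(h-\tilde h)$, so the imaginary part of the integrand is $|k-\tilde k|^2dv\geq0$. Next, $\tilde X'=(\tilde X-\tilde G)/\tilde N\to0$, and so
\[
-\tilde X'=\int_n^\infty\frac{\tilde Q}{\tilde N^4}\,dn\leq\frac1{243\tilde N^3}.
\]
We take the second integral in \eqref{eq:three} along $u=0$. There $k$ is integrable, and $\tilde k$ is real and bounded. Hence $\Im\int k\tilde k\,dz=\int\tilde k\,d\phi$. By \eqref{eq:k}, the bounded harmonic function
\[
\chi=\frac2{\tilde N^2}\int_0^\infty\frac{\tilde\sigma_b\sinh\xi(\pi-\Re\tilde\theta)}{\sinh^2\pi\xi}\,\xi\cos\xi\tilde y\,d\xi
\]
equals $\tilde k$ on $u=0$ and vanishes on the right side. Parseval's formula gives $D(\chi)=\tilde Q/(2\pi\tilde N^4)$. Since $\phi$ vanishes on the base, Stokes' theorem on $\Omega_n(1/2,b)$ and \eqref{eq:Xlower} show that
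\[
2\Big|\int\tilde k\,d\phi\Big|=2\Big|\iint d\chi\wedge d\phi\Big|\leq2\sqrt{D(\chi)D(\phi)}\leq\frac{\sqrt{2X}}{9\tilde N^2}.
\]
Finally, $N/\tilde N^2\leq2/3+4\delta/9\leq2\delta$, while $\delta\leq2\sqrt X$ and $\delta\leq2\delta^2\leq8X$. Altogether,
\[
NX'\leq\frac{2\sqrt2}9\,\delta\sqrt X+\frac{4\delta}{729}\leq\Big(\frac{4\sqrt2}9+\frac{32}{729}\Big)X<X .
\]
So $G>0$, and $\cW_n$ is strictly decreasing. This completes the proof of Theorem \ref{thm:main}.

\section{What becomes of the two circles?}\label{sec:circles}

\begin{proof}[Proof of Theorem \ref{thm:circles}]
(1) If $R(a,b)\leq1$, then $a,b<1$. By Lemma \ref{lem:c}(1) and \eqref{eq:R},
\[
c(a)+c(b)\leq\tfrac14\big(R(a,b)-1\big)\log2\leq0,
\]
and Theorem \ref{thm:main} applies.

(2) By Sections \ref{sec:same} and \ref{sec:large} we may assume that $0<b<1/2<a<1$. Let $B=b(1-2b)\in(0,1/8]$, and define $d>0$ by $d+2d^2=B+0.05$. Then $0.045<d<0.14$, and the hypothesis $R\geq1.2$ says that $\delta\geq d$. Lemma \ref{lem:c}(2) gives
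\[
c(a)\geq\gamma_0:=d\log2+1.09d^2 .
\]
For $n\geq1$ we have $N\geq3/2+d+B\geq1.45+2d$. Hence
\[
\frac{\gamma_0^2}{d^2N(N+1)}\leq\frac{(\log2+1.09d)^2}{(1.45+2d)(2.45+2d)}<0.152,
\]
where we used that the middle expression increases with $d$. We claim that
\begin{equation}\label{eq:margin}
\gamma_0-\frac{2.2\gamma_0^2}{N(N+1)}\geq0.693d+0.75d^2>|c(b)| .
\end{equation}
The first inequality is now clear. Subtracting the two bounds in Lemma \ref{lem:c}(3) from $0.693d+0.75d^2$ leaves the concave polynomials
\[
0.0794d-0.4772d^2-0.0026\qquad\text{and}\qquad0.173d-0.29d^2-0.016224 .
\]
The first is positive at $0.045$ and $0.12$, and the second at $0.12$ and $0.14$. This proves \eqref{eq:margin}.

Put $E=N(N+1)-2\gamma_0$ and $r=\sqrt{2\gamma_0}/E$. Since $\gamma_0<0.12$, we have $E>3.5$ and $r^2<0.02$. Thus
\[
\int_N^{N+1}\frac{dt}{t^2-2\gamma_0}=\frac{\artanh r}{Er}\leq\frac1{E(1-0.35r^2)}\leq\frac1{N(N+1)-2.2\gamma_0}.
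\]
Integrating \eqref{eq:Glower} and using \eqref{eq:margin}, we conclude that
\[
\frac{\ell(n)-\ell(n+1)}{c(a)}\geq\frac1{N(N+1)}-\frac{|c(b)|}{\gamma_0\big(N(N+1)-2.2\gamma_0\big)}>0 .
\]

(3) Let $w(t)=t^{0.109}(1-t)^{0.608}$, and let $E_n$ be the least value of $\max_{[0,1]}w|P|$ over monic polynomials $P$ of degree $n$. Then $\cW_n=2^{a+b}4^nE_n$, so we must show that $E_1<4E_2$.

Take $r=0.306116$. The two local maxima of $w(t)|t-r|$ are attained at the roots of
\[
1.717t^2-(1.109+0.717r)t+0.109r=0,
\]
which are $0.025989\ldots$ and $0.747735\ldots$. To seven decimals, the values there are $0.1851884$ and $0.1851891$. So $E_1<0.18519$.

Next take $(t_0,t_1,t_2)=(0.0103,\,0.369,\,0.892)$. The second divided difference of a monic quadratic equals $1$. Therefore
\[
\frac1{E_2}\leq\sum_{j=0}^2\frac{1/w(t_j)}{\prod_{i\neq j}|t_j-t_i|}<\frac{1.65705}{0.3587\cdot0.8817}+\frac{1.47495}{0.3587\cdot0.523}+\frac{3.91822}{0.8817\cdot0.523}<21.599 .
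\]
Hence $4E_2>0.185193>E_1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:c}]
Write $N_0=a+1/2$. We have $\psi(0)=\psi(1/2)=0$ and
\[
\psi'=\frac\psi{N_0}+N_0\log\frac{4a}{N_0},\qquad\psi''=\frac1{2a}+2\log\frac{4a}{N_0},\qquad\psi'''=\frac{a-1/2}{2a^2N_0}.
\]
So $\psi'(1/2)=\log2$ and $\psi''\geq\psi''(1/2)=1+2\log2>2.38$. In particular,
\begin{equation}\label{eq:psilower}
\psi(a)\geq\delta\log2+1.19\delta^2 .
\end{equation}
The function $e(a)=a(2a-1)\log2-\psi(a)$ vanishes at $0$ and has a double zero at $1/2$. On $(1/2,\infty)$ it is convex, because $\psi''$ increases to $4\log2$, and hence it is positive. For $0<a<1/2$, Rolle's theorem gives $e(a)=\frac16e'''(\tau)a(a-1/2)^2>0$ with some $\tau\in(0,1/2)$. With the first inequality in \eqref{eq:cpsi}, this proves the upper bounds in (1). It also shows that $c<2N_0^2$. The second inequality in \eqref{eq:cpsi} now gives
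\begin{equation}\label{eq:two}
\psi\leq c+\frac{c^2}{6N_0^2-3c}\quad\text{if }a>\tfrac12,\qquad\qquad\frac1{|\psi|}\leq\frac1{|c|}+\frac1{6N_0^2}\quad\text{if }a<\tfrac12,
\end{equation}
where we used Jensen's inequality in the latter case.

To prove (2), suppose that $c(a)<\gamma_0=d\log2+1.09d^2$. For $d\leq0.15$ we have $\gamma_0\leq0.75d(1+d)$ and $3\gamma_0\leq0.3(1+d)^2$. Since $N_0\geq1+d$, \eqref{eq:two} gives
\[
\psi(a)<\gamma_0+\frac{0.75^2}{5.7}d^2<d\log2+1.19d^2,
\]
contrary to \eqref{eq:psilower}.

To prove (3), let $f_\kappa(b)=\psi(b)+\kappa b(1-2b)$ with $\kappa\leq0.59$. This function is convex. On $(0,1/6]$ we have $f_\kappa''\geq0.64$, since $\psi''(1/6)=3$. Direct evaluation gives
\[
f_{0.59}(0.11)>-0.03195,\qquad f_{0.5}(0.15)>-0.04058,
\]
and in both cases $|f_\kappa'|<0.005$ at the point in question. So the minimum is attained within $0.008$ of that point, and it lies less than $0.005^2/1.28<2\cdot10^{-5}$ below the value there. Hence
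\[
|\psi(b)|\leq\min\{0.59B+0.032,\ 0.5B+0.0406\}.
\]
With $N_0=b+1/2$, the first of these bounds yields
\[
|\psi(b)|/N_0^2\leq-1.18+1.77/N_0-0.558/N_0^2<0.224 .
\]
By \eqref{eq:two}, $|c(b)|\leq|\psi(b)|/(1-0.224/6)<1.04|\psi(b)|$. As $B\leq1/8$, this proves (3).

The lower bound in (1) also follows from \eqref{eq:two}. For $a<1/2$ we use $|c|<1.04|\psi|$, and for $1/2<a<1$ we use $c\leq\psi$ and $3c\leq3a(2a-1)\log2\leq N_0^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
In this proof we write $h$ for $h^\infty$. First let $a\in(0,1)\setminus\{1/2\}$ be arbitrary. The function $h$ is a non-zero limit of positive functions. As in Lemma \ref{lem:rep}, it follows that $h=\Im H$, where $H$ maps $\Omega_\infty$ conformally onto the first quadrant. Since $D(\phi^\infty)<\infty$, reflection and local estimates show that $H'\to1$ at infinity.

As functions of $H^2$, both $H'$ and $1/H'$ extend analytically to $\mathbb C\setminus(-\infty,0]$, and they are $O(1/|H|)$ at the origin. Their jumps across the cut are determined by the relation $H'dz=i\,dh$ on the side. Cauchy's formula gives
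\begin{equation}\label{eq:stieltjes}
H'=1+2\int\frac{d\mu_a^\infty}{H^2+h^2},\qquad\frac1{H'}=1-\frac2\pi\int\frac{h\,dp_a}{H^2+h^2}.
\end{equation}
Multiply these identities and let $H\to+\infty$. The coefficient of $H^{-4}$ must vanish, so
\begin{equation}\label{eq:V}
V(a)=\frac1{\pi c(a)}\int h^3\,dp_a-2c(a).
\end{equation}

Consider a parameter $b<1/2$. Then $\lambda_b\leq0$, and testing \eqref{eq:weak} with the positive part of $\phi^\infty$ shows that $h\leq v$. By \eqref{eq:pseries} and the inequality $|\sin jr|\leq j|\sin r|$,
\[
\int h^3\,|dp_b|\leq\frac34\sum_{j=1}^\infty\frac{\sin2\pi jb}{j^4}\leq\frac34\zeta(3)\sin2\pi b\leq6\zeta(3)\,b(1-2b).
\]
Lemma \ref{lem:c} gives $b(1-2b)\log2\leq|c(b)|<1/9$. So \eqref{eq:V} yields
\[
V(b)\leq\frac{6\zeta(3)}{\pi\log2}+\frac29<3.6 .
\]

Now let $0<\delta\leq0.15$. On $K_a$ we compare $h$ with the harmonic function $h_1=2a\Im\arcsin F^{1/(2a)}$. It vanishes on the base, and it has zero normal derivative on the side and on $u=\pi/2$. By \eqref{eq:stieltjes}, $h_u=\Im H'<0$ on $u=\pi/2$. Also $h\sim v\sim h_1$ as $v\to\infty$. The maximum principle, applied to $h-(1+\varepsilon)h_1$, shows that $h\leq h_1$. On the side this reads
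\[
h\leq2a\arsinh|F|^{1/(2a)} .
\]
The derivative of $s\mapsto s\arsinh|F|^{1/s}$ equals $\arsinh r-r(1+r^2)^{-1/2}\log r$, where $r=|F|^{1/s}$. This expression is largest at $r=1$. Furthermore, $\arsinh|F|\leq|z|\leq v+p_a^2/(2v)$, where $p_a\leq\pi\delta$ and $p_a\leq v\tan\pi\delta\leq0.51v$. So on the side
\[
h\leq v+0.255\pi\delta+2\delta\arsinh1\leq v+2.6\delta .
\]
The concavity of $\arctan$ gives $p_a(v)\geq\pi\delta\tanh v$, with equality at $0$ and $\infty$. The first three moments of $\cosh^{-2}v\,dv$ on $(0,\infty)$ are $\log2$, $\pi^2/12$ and $9\zeta(3)/8$. Hence
\begin{align*}
\frac1{\pi\delta}\int h^3\,dp_a\leq\int_0^\infty\frac{(v+2.6\delta)^3}{\cosh^2v}\,dv&\leq1.36+6.42\delta+16.7\delta^2\\
&\leq(2+8\delta)(\log2+1.09\delta).
\end{align*}
By Lemma \ref{lem:c}(2), $c(a)\geq\delta(\log2+1.09\delta)$. It now follows from \eqref{eq:V} that $V(a)\leq2+8\delta$.
\end{proof}

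\end{document}
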